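\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sw}{\operatorname{sw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
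We derive a space homogeneous Boltzmann equation with a ternary collision operator, globally in time, from Newton's equations with pair forces. The gas consists of $N$ particles on a circle, interacting through a generic repulsive potential of range $\ve$. Binary collisions only exchange velocities, so ternary collisions drive the evolution at leading order. First, we prove that as $\ve\to0$ each ternary collision, conditioned on all the earlier ones, is distributed as in a generalized Kac model, up to an error $O(N^{-1/2}\log^3N)$ in total variation. We then deduce propagation of chaos on every kinetic time interval, in the limit $\ve\to0$ followed by $N\to\infty$. The dynamics is Hamiltonian, and only the initial state is random.
\end{abstract}

\title[The ternary Boltzmann equation from pair interactions]{Derivation of a Boltzmann equation with ternary collisions from a Newtonian gas with pair interactions}
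\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to obtain a Boltzmann equation with higher-order collisions from Newton's equations, for particles that interact only through a pair potential. We consider a dilute gas in one space dimension, described by the probability density $f=f(t,v)$ of the velocity $v\in\R$ of a typical particle. The equation that we derive has the form
\begin{equation}\label{BE}
\partial_tf=Q_3(f,f,f),
\end{equation}
where the kernel of $Q_3$ is the scattering cross-section of the Newtonian three-body problem.

There are two classical routes to the binary Boltzmann equation. M. Kac \cite{Kac} started from a Markov process in which randomly chosen pairs collide; see \cite{MM} for the developments of his program. O. Lanford \cite{La} started from deterministic hard spheres and obtained the equation for a short time; see also \cite{GST,PS}. Y. Deng, Z. Hani and X. Ma \cite{DHM} extended Lanford's theorem to the lifespan of a regular solution, and Y. Deng, N. Jiang and Y. Wu \cite{DJW} treat short-range potentials over long times. In these limits, collisions of three or more particles are negligible.

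Higher-order collision operators have been reached by both routes. E. C\'ardenas, N. Pavlovi\'c and W. Warner \cite{CPW}, whose paper is our starting point, derived equations of the type studied in \cite{BCG} from a generalized Kac model, in which randomly chosen groups of particles collide. I. Ampatzoglou and N. Pavlovi\'c \cite{AP}, and then I. Ampatzoglou, N. Pavlovi\'c and W. Warner \cite{APW}, gave deterministic derivations, locally in time. In all these works the higher-order collisions are built into the particle system, as a random rule or as an instantaneous collision law with its own interaction range. This leaves a basic question: can such an equation, or the Kac model behind it, be derived from ordinary mechanics?

We give a positive answer in dimension one, where ternary collisions are expected to dominate. A binary collision on the line only exchanges two velocities. The dilute gas is therefore nearly integrable, and it relaxes through the rare events in which three particles meet. This picture is standard in physics; see \cite{Ma,DBD}. To our knowledge, the resulting kinetic equation had not been derived from pair forces on any time interval.

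\subsection{Ternary collisions}\label{sec:ternary}
Let $\Phi$ be a repulsive pair potential of range $1$, and consider three particles of unit mass on the line. For $v\in\R^3$ with distinct components, set
\[
B(v)=\Big(\sum_{a<c}(v_a-v_c)^2\Big)^{1/2},\qquad
\ell(v)=\frac{(v_2-v_3,\ v_3-v_1,\ v_1-v_2)}{B(v)} .
\]
The unit vector $\ell$ is orthogonal to $v$ and to $e=(1,1,1)$. Three free trajectories with velocities $v$ can be written uniquely as
\[
t\longmapsto Xe+b\,\ell(v)+(t-t_0)v .
\]
We call $b\in\R$ the \emph{impact parameter}.

\smallskip
\noindent\textit{The Transformation Law.} Consider the orbit with these incoming lines. For almost every $(v,b)$ it has outgoing lines $Xe+x^*(v,b)+(t-t_0)v^*(v,b)$. We label them so that the components of $v^*$ are ordered like those of $v$. A \emph{triple contact} is a time at which some particle is within range of two others. Let $\cC$ be the set of $(v,b)$ whose orbit has a triple contact, and let $\cC_v=\{b:(v,b)\in\cC\}$. Outside $\cC$ one has $v^*=v$. The elementary properties of these objects are collected in Appendix \ref{app}.

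\begin{hypothesis}
The potential satisfies the following two conditions.
\begin{enumerate}[label=\textnormal{\textbf{(H\arabic*)}}]
\item $\Phi\in C^2((0,\infty))$ vanishes on $[1,\infty)$, is real analytic with $\Phi''>0$ on $(0,1)$, and $\Phi(0+)=\infty$.
\item $\partial_bv^*(v,b)\ne0$ for almost every $(v,b)\in\cC$.
\end{enumerate}
\end{hypothesis}

Condition \textbf{(H2)} says that the differential cross-section is a function, with no singular part. We prove in Section \ref{sec:appl} that it holds for generic potentials in an explicit family.

\smallskip
\noindent\textit{The Collisional Operator.} With $v=(v_1,v_2,v_3)$, it is given by
\[
Q_3(f,f,f)(v_1)=\frac12\int_{\R^2}\int_{\cC_v}B(v)\big(f^{\otimes3}(v^*)-f^{\otimes3}(v)\big)\,db\,dv_2\,dv_3 .
\]
By Lemma \ref{lem:scat}, its weak form is
\begin{equation}\label{weak}
\langle Q_3(f,f,f),\vp\rangle=\frac16\langle f^{\otimes3},\cK\vp\rangle,\qquad
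\cK\vp(v)=B(v)\int_{\cC_v}\sum_{a=1}^3\big(\vp(v_a^*)-\vp(v_a)\big)\,db .
\end{equation}

\subsection{Newtonian gas and generalized Kac model}
Let $\T=\R/\Z$, and let $\|y\|$ be the distance from $y$ to $\Z$. Our particle system is the Hamiltonian flow on $\T^N\times\R^N$ of
\begin{equation}\label{ham}
H=\frac12\sum_{i=1}^Nv_i^2+\sum_{i<j}\Phi\Big(\frac{\|x_i-x_j\|}{\ve}\Big).
\end{equation}
Let $f_0(x,v)$ be a continuous probability density with $f_0\le C_0M(v)$, where $M$ is a centered Gaussian probability density. The initial state has density proportional to
\begin{equation}\label{init}
\prod_if_0(x_i,v_i)\prod_{i<j}\one_{\|x_i-x_j\|>\ve}.
\end{equation}

We compare this system with a generalized Kac model of order three, of the kind introduced in \cite{CPW} but with a velocity-dependent kernel. Its state is $V\in\R^N$. Each triple $\sigma\subset\{1,\dots,N\}$ collides at rate $B(V_\sigma)\,db$ with impact parameter $b\in\cC_{V_\sigma}$, and $V_\sigma$ is then replaced by $v^*(V_\sigma,b)$. Put
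\[
\lambda(v)=B(v)|\cC_v|,\qquad \Lambda(V)=\sum_\sigma\lambda(V_\sigma).
\]
The waiting time, the triple and the impact parameter of the next jump have the joint law
\begin{equation}\label{kac}
\mathsf K_V(ds,\sigma,db)=e^{-\Lambda(V)s}\,B(V_\sigma)\,\one_{\cC}(V_\sigma,b)\,ds\,db .
\end{equation}

\subsection{Our results in a nutshell}
The paper contains three results.

\smallskip
\textit{(1) From Newton to Kac.} Measure time in units of $1/\ve$ and let $\ve\to0$. Given all previous ternary collisions, however many there were, the next one has the law \eqref{kac} up to an error $O(N^{-1/2}\log^3N)$. This is Theorem \ref{thm:kac}.

\smallskip
\textit{(2) Propagation of Chaos.} Measure time in units of $1/(N^2\ve)$. As $\ve\to0$ and then $N\to\infty$, the empirical distribution of the velocities converges to the solution of \eqref{BE}, on every bounded time interval. The datum need not be small or close to equilibrium. This is Theorem \ref{thm:chaos}.

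\smallskip
\textit{(3) Generic Potentials.} The Hypothesis holds on a residual subset of an open family of potentials. This is Proposition \ref{prop:generic}.

\smallskip
Some context may help to place these results.

\begin{enumerate}
\item \textit{Why not expand in collision trees?} In one unit of kinetic time each particle has on the order of $1/(N\ve)$ binary collisions. Each displaces it by an amount of order $\ve$, which is the precision needed to decide whether a ternary collision occurs. Removing one particle therefore changes which triples collide among all the others, and there are no small clusters to expand in.

\item \textit{Where does the randomness come from?} A convexity argument shows that the last impact parameter can be varied while the whole earlier history stays essentially fixed. This changes three velocities. Through the binary collisions, it also changes the effective velocity of every other particle by an amount of order $\ve$. That is enough to refresh the collision clocks of all triples at once.

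\item \textit{Which ideas are borrowed?} Our effective velocities are a classical form of the asymptotic Bethe ansatz \cite{Su}. Averaging along expanding curves is the principle behind standard pairs \cite{CD}, and it was proposed for rare interaction limits in \cite{BGNST}. The variational construction of orbits near chains of collisions is familiar from celestial mechanics \cite{BM}. In Section \ref{sec:concl} we use the induction from the Lov\'asz local lemma.

\item \textit{What is not proved?} We give no bound on how small $\ve$ must be in terms of $N$. In our regime the circle is much shorter than the mean free path between ternary collisions, which is why the limit is space homogeneous. The inhomogeneous scaling $N^2\ve=1$ remains open. We also do not expect the limit at fixed $N$ to be exactly Markovian, since each triple resembles a periodic Lorentz gas \cite{MS}.
\end{enumerate}

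\noindent\textit{Organization of the paper.} Section \ref{sec:main} states the two theorems, and Section \ref{sec:appl} exhibits potentials to which they apply. Section \ref{sec:flight} describes the motion between ternary collisions. The theorems are proved in Sections \ref{sec:kac} and \ref{sec:chaos}. Section \ref{sec:wp} treats uniqueness for \eqref{BE}, and Appendix \ref{app} treats three-body scattering.

\section{Main Results}\label{sec:main}
From now on \textbf{(H1)} and \textbf{(H2)} are in force, except in Section \ref{sec:appl}, and $N\ge6$.

\subsection{Collision histories}
We exchange the labels of two particles at each binary collision. A \emph{flight} is a time interval without triple contact. During a flight, each label has the same velocity whenever it is not interacting. We denote the vector of these velocities by $V$.

\begin{definition}
A triple $\sigma$ makes a \emph{passage} at time $t$, with data $z=(X,(x_a)_{a\notin\sigma},V)$ and $b\in[-10,10]$, if the following holds at the times $t'$ with $|t'-t|\le\ve^{3/4}$.
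\begin{itemize}
\item Each $a\notin\sigma$ moves freely along $x_a+(t'-t)V_a$.
\item The triple follows the three-body orbit, rescaled by $\ve$, with incoming lines $Xe+\ve b\,\ell(V_\sigma)+(t'-t)V_\sigma$. It is still on these lines at time $t-\ve^{3/4}/2$.
\end{itemize}
The passage is a \emph{collision} if $(V_\sigma,b)\in\cC$. The outgoing velocities are then denoted by $V^*$.
\end{definition}

The \emph{flux measure} on the data $(\sigma,z,b)$ is $d\nu=B(V_\sigma)\,dz\,db$. Let $\cZ$ be the set of data such that:
\begin{itemize}
\item $(V_\sigma,b)\in\cC\cap\cR$, where $\cR$ is the regular set of Lemma \ref{lem:scat}, and $\partial_bv^*\ne0$;
\item the points $X$ and $x_a$, $a\notin\sigma$, are distinct;
\item each of $V$ and $V^*$ has distinct components.
\end{itemize}
This set is open, and it has full measure among collision data.

\begin{proposition}\label{prop:hist}
Fix $N$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
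\item Let $n\ge1$ and $S>0$. With probability tending to $1$ as $\ve\to0$, the trajectory consists of flights separated by collisions with data in $\cZ$, up to its $n$-th collision or time $S/\ve$, whichever comes first.
\item For small $\ve$ and every Borel set $A$, the expected number of passages with $(\ve t,\sigma,z,b)\in A$ is at most $2\int_A\prod_{a}\big(C_0M(V_a)\big)\,ds\,d\nu$.
\end{enumerate}
\end{proposition}

Let $t_n$ be the time of the $n$-th collision, $t_0=0$, and $s_n=\ve(t_n-t_{n-1})$. Let $V^n$ be the velocities after that collision. The \emph{history} up to it is
\[
h_n=\big(x^0,V^0,(s_k,\sigma_k,z_k,b_k)_{1\le k\le n}\big),
\]
where $(x^0,V^0)$ is the initial state. We view each $(s_k,\sigma_k,z_k,b_k)$ as a point of the one-point compactification of $[0,\infty)\times\cZ$. The added point is written $s_k=\infty$, and it is also used for collisions that are not defined. A \emph{limit law} is any weak limit point, as $\ve\to0$, of the law of the infinite history. Every sequence $\ve\to0$ has a subsequence along which this law converges. By Proposition \ref{prop:hist}, mass reaches the added point only through large times.

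\subsection{The Kac limit}
Fix $E>0$ and set
\[
\cG_N=\Big\{V\in\R^N:\ |V|^2\le EN,\ \ \Lambda(V)\ge\frac{N^3}{\log N}\Big\},\qquad s_*=\frac{\log^3N}{N^3}.
\]

\begin{theorem}[From Newton to Kac]\label{thm:kac}
There are constants $C$ and $N_0$, depending only on $E$, with the following property. Let $N\ge N_0$, let $\PP$ be a limit law, and let $n\ge0$. Then, almost surely on the event $\{s_1,\dots,s_n<\infty,\ V^n\in\cG_N\}$,
\begin{align}
\big\|\PP\big((s_{n+1},\sigma_{n+1},b_{n+1})\in\cdot\mid h_n\big)-\mathsf K_{V^n}\big\|_{TV}&\le C\,\frac{\log^3N}{\sqrt N},\label{tv}\\
\PP(s_{n+1}>s_*\mid h_n)&\le N^{-3/2}.\label{tail}
\end{align}
\end{theorem}

The bounds do not depend on $n$. This is what allows us to reach arbitrary kinetic times.

\subsection{The Boltzmann Equation}
By a \emph{solution} of \eqref{BE} we mean a weakly continuous family of probability densities such that $\int v^2f(t)\le\int v^2f(0)$ and
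\[
\langle f(t),\vp\rangle=\langle f(0),\vp\rangle+\frac16\int_0^t\langle f(t')^{\otimes3},\cK\vp\rangle\,dt',\qquad\vp\in C_b(\R).
\]

\begin{proposition}[Global Well-posedness]\label{prop:wp}
Equation \eqref{BE} has a unique solution on $[0,\infty)$ with $f(0)=\int_\T f_0(x,\cdot)\,dx$. It conserves energy.
\end{proposition}

\begin{theorem}[Propagation of Chaos]\label{thm:chaos}
Let $v_i(\cdot)$ be the velocities along the flow of \eqref{ham} with initial law \eqref{init}, and let $f$ be the solution of Proposition \ref{prop:wp}. Then for all $T>0$, $\vp\in C_b(\R)$ and $\eta>0$,
\[
\lim_{N\to\infty}\ \limsup_{\ve\to0}\ \PP\Bigg(\sup_{0\le t\le T}\bigg|\frac1N\sum_{i=1}^N\vp\Big(v_i\Big(\frac{t}{N^2\ve}\Big)\Big)-\langle f(t),\vp\rangle\bigg|>\eta\Bigg)=0 .
\]
\end{theorem}

\begin{remark}
By a diagonal argument, there are numbers $\ve_N>0$ such that the convergence holds along every joint limit with $\ve\le\ve_N$. By symmetry, the law of any $k$ velocities then converges weakly to $f(t)^{\otimes k}$.
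\end{remark}

\section{Applications}\label{sec:appl}
Fix an irrational number $p>2$. Let $\mathcal A$ be the real Banach space of bounded holomorphic functions on the disc of radius $2$ that are real on the real axis. For $a\in\mathcal A$, set
\[
\Phi_a(r)=a(r)\,\frac{(1-r)^p}{r}\quad(0<r<1),\qquad \Phi_a(r)=0\quad(r\ge1).
\]
The function $r^3(1-r)^{2-p}\Phi_a''(r)$ extends analytically to $[0,1]$. Let $\mathcal U$ be the set of $a$ for which it is positive there. This set is open and contains $a\equiv1$, and \textbf{(H1)} holds for every $a\in\mathcal U$.

\begin{proposition}\label{prop:generic}
The potential $\Phi_a$ satisfies \textnormal{\textbf{(H2)}} for all $a\in\mathcal U$ outside a meagre set.
\end{proposition}

\begin{proof}
\textit{Step One: reduction.} An orbit with $(v,b)\in\cR$ has finitely many \emph{crossings}, that is, times at which the distance $r$ of some pair equals $1$. They are transversal and occur one at a time. Near a crossing, take $y=1-r$ as the independent variable. The equations of motion become
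\begin{equation}\label{ode}
dZ/dy=A_0(y,Z)+y_+^{p-1}A_1(y,Z),
\end{equation}
with $A_0,A_1$ analytic. Solutions depend analytically on their initial values, so $v^*$ is analytic on $\cR$. If \textbf{(H2)} fails, then $\partial_bv^*$ vanishes on a closed ball $U\subset\cR\cap\cC$ with rational center and radius.

For fixed $U$, the condition $U\subset\cR\cap\cC$ is open in $a$. Within that open set, the condition $\partial_bv^*|_U=0$ is closed. It is therefore enough to show that the two conditions cannot hold in a whole neighborhood of some $a$. Suppose that they do.

\smallskip
\textit{Step Two: first variation.} Write the incoming lines as $q+tv$, so that $b=\ell\cdot q$. For a polynomial $h$, let $K_h(q,v)=\int\sum_{\text{pairs}}\Phi_h(r(t))\,dt$, computed along the orbit of $\Phi_a$. Replacing $a$ by $a+\mu h$ changes the scattering map, to first order in $\mu$, by precomposition with the Hamiltonian flow of $\mu K_h$. Since $\partial_qv^*=0$, this gives
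\[
\partial_\mu v^*|_{\mu=0}=-(\partial_vv^*)\,\nabla_qK_h .
\]
The matrix $\partial_vv^*$ does not depend on $q$, and it is invertible because the scattering map is a local diffeomorphism. The left side does not depend on $q$ either. Hence $K_h$ is affine in $b$ on $U$. As $h$ is arbitrary, the occupation measure of the three pair distances, restricted to $(0,1)$, is affine in $b$.

\smallskip
\textit{Step Three: the crossing speeds are constant.} For small $y>0$, the density of this measure at $1-y$ is $\sum_c|\dot r_c(y)|^{-1}$, where $c$ runs over the crossings. Let $w_c=|\dot r_c(0)|>0$. Iterating \eqref{ode} gives asymptotic expansions of all coordinates in the powers $y^{k+jp}$, with integers $k,j\ge0$. These powers are distinct, because $p$ is irrational. Moreover,
\[
\dot r_c(y)^2=w_c^2-4\Phi_a(1-y)-2\int_0^yF_c\,dy' ,
\]
where $F_c$, the relative acceleration caused by the third particle, is analytic in the positions. The terms with $k=0$ on the right are thus $w_c^2-4a(1)y^p$. So the coefficient of $y^{jp}$ in the density is a nonzero constant times $\sum_cw_c^{-1-2j}$.

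All these sums are therefore affine in $b$, and so is the measure $\sum_cw_c^{-1}\delta_{w_c^{-2}}$ of which they are the moments. On a short interval of values of $b$, its support lies in the union of its supports at the two endpoints. This set is finite and the $w_c$ are continuous, so each $w_c$ is independent of $b$.

\smallskip
\textit{Step Four: contradiction.} At the start of the first triple contact, one pair is in the middle of a binary collision, and the remaining particle comes within range of its neighbor. Translate the incoming line of the remaining label. This changes $b$. It leaves the current orbit of the pair unchanged, because the earlier collisions are binary and only shift the lines by fixed amounts. So the crossing occurs at a different moment of that orbit. The velocity of the neighbor is strictly monotone during a binary collision. Hence the speed of this crossing changes, which contradicts Step Three.
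\end{proof}

\section{The dynamics between collisions}\label{sec:flight}
In this section and in Sections \ref{sec:move} and \ref{sec:aver}, $N$ is fixed and $\ve\to0$. Unless stated otherwise, constants may depend on $N$, on a bound $S$ for $\ve t$, and on compact sets of data.

\subsection{Binary collisions}
Consider two particles with $\ve=1$ and relative velocity $w\ne0$. Their closest distance $r_0$ satisfies $\Phi(r_0)=w^2/4$. They interact for a time $2I/|w|$, where
\[
I=\int_{r_0}^1\big(1-4\Phi(r)/w^2\big)^{-1/2}dr .
\]
After the exchange of labels, the line of the faster label is shifted by $\delta(w)=1-I$, and that of the slower one by $-\delta(w)$. Convexity gives $\Phi(r)\le\Phi(r_0)(1-r)/(1-r_0)$ on $[r_0,1]$. Hence $I\le2$ and $|\delta|\le1$.

\begin{lemma}\label{lem:g}
The odd function $g(w)=w\,\delta(w)$ is analytic on $(0,\infty)$ and is not a polynomial there.
\end{lemma}

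\begin{proof}
For analyticity, split $I$ at an interior point and use $\Phi$ as the variable in the part next to $r_0$. If $g$ were a polynomial, the bounded function $\delta$ would be constant. But Fubini's theorem gives
\[
\int_0^{u}\frac{1-\delta(2\sqrt{u'})}{\sqrt{u'(u-u')}}\,du'=\pi\,\big|\{r\in(0,1):\Phi(r)<u\}\big| ,
\]
and the right side is strictly increasing in $u$.
\end{proof}

Consider the flight that follows a collision with data $(\sigma,z,b)\in\cZ$, and take the time of this collision as the origin. The outgoing lines are $x+tv$, where $v=V^*$ and $x_\sigma=Xe+\ve x^*$. For the first flight, $\sigma=\emptyset$ and $(x,v)$ is the initial state. Lift the positions to $\R$ and write $\delta_{ac}=\delta(v_a-v_c)$. At any time of the flight at which no particles interact,
\begin{equation}\label{lines}
x_a(t)=x_a+tv_a+\ve\sum_{c\ne a}\delta_{ac}\,n_{ac}.
\end{equation}
Here $n_{ac}$ is the signed number of times that $a$ has overtaken $c$. It equals the increment of $\lfloor x_a-x_c\rfloor$ since the end of the collision.

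Set $\sw(y)=y-\lfloor y\rfloor-\frac12$, and
\[
(Lx)_a=\sum_{c\ne a}\delta_{ac}(x_a-x_c),\qquad \Sigma_a(x)=\sum_{c\ne a}\delta_{ac}\sw(x_a-x_c).
\]
Let $\Sigma^0$ be $\Sigma(x)$, with the integer parts for pairs in $\sigma$ evaluated at the end of the collision. Then \eqref{lines} reads $(1-\ve L)(x(t)-x)=tv+\ve\Sigma^0-\ve\Sigma(x(t))$. Therefore
\begin{equation}\label{angles}
x(t)=x+t\omega+\ve\Sigma^0-\ve\Sigma(x(t))+O(\ve^2),\qquad\omega=(1-\ve L)^{-1}v .
\end{equation}
In particular $x(t)=x+t\omega+O(\ve)$ throughout the flight. The \emph{effective velocities} $\omega$ satisfy
\begin{equation}\label{omega}
\omega_a=v_a+\ve D_a(v)+O(\ve^2)\quad\text{in }C^1_{\rm loc},\qquad D_a(v)=\sum_{c\ne a}g(v_a-v_c).
\end{equation}

\subsection{Proof of Proposition \ref{prop:hist}}
The potential energy is nonnegative and vanishes initially. By Liouville's theorem, for small $\ve$ the density of the state satisfies, at all times,
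\begin{equation}\label{liou}
F_N(t)\le2\prod_a\big(C_0M(v_a)\big).
\end{equation}

If a passage occurs at time $t$, then at each time $t'\in[t-\ve^{3/4},t-\ve^{3/4}/2]$ the state is given by the free lines associated with $(t,z,b)$. For fixed $t'$, the map from $(t,z,b)$ to this state has Jacobian $|\det(e,\ve\ell,V_\sigma)|=\ve B(V_\sigma)$. Apply \eqref{liou} and the area formula, integrate in $t'$, and divide by $\ve^{3/4}/2$. This proves (b).

Let $\Delta_\ve\subset\T^N$ be the $\ve^{2/3}$-neighborhood of the set of configurations with at most $N-3$ distinct points. A trajectory of bounded energy that meets $\Delta_\ve$ spends a time at least $c\,\ve^{2/3}$ in the neighborhood of twice that radius, whose volume is $O(\ve^2)$. By \eqref{liou}, this happens before time $S/\ve$ with probability $O(\ve^{1/3})$. We discard these trajectories from now on.

We prove (a) by induction. Suppose that the data of the previous collisions, and the initial state, lie in compact sets on which positions and velocities are distinct. Then each binary collision of the current flight lasts $O(\ve)$. At the next triple contact three particles are within $2\ve$ of one another, so all other distances are at least $c\,\ve^{2/3}$. By \eqref{angles} and Lemma \ref{lem:scat}(i), the contact belongs to a collision. By (b), its data lie in a compact subset of $\cZ$, except with arbitrarily small probability. The three-body interaction then ends within a time $O(\ve)$, and a new flight begins.\qed

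\subsection{Calculation of the passages}
We return to the flight that follows $(\sigma,z,b)$. Let $\tau=\{i,j,k\}$ be a triple with a distinguished label $i$, and with $v_j>v_k$. Write $\ell=\ell(v_\tau)$, so that
\begin{equation}\label{rate}
(v_j-v_k)/|\ell_i|=B(v_\tau).
\end{equation}
Let $[y]\in(-\frac12,\frac12]$ be the representative of $y$ modulo $1$, and set $\alpha=(\omega_i-\omega_j)/(\omega_j-\omega_k)$. For $q\in\Z$, define
\begin{gather*}
T_q=\frac{q-x_j+x_k}{\omega_j-\omega_k},\qquad S_q=\ve T_q,\qquad
y_q=\big[x_i-x_j+\alpha\,(q-x_j+x_k)\big],\\
Y_{q,c}=x_j-x_c+(\omega_j-\omega_c)T_q\in\T\qquad(c\notin\tau).
\end{gather*}
We only consider those $q$ for which $T_q\ge\sqrt\ve$. Under the linear motion $x+t\omega$, the labels $j$ and $k$ meet at time $T_q$, and $y_q$ and $Y_q$ locate the other labels at that time. Finally, set
\begin{equation}\label{bq}
\beta_q=\frac{\ell_i\,y_q}{\ve}+d_\tau-m_\tau(Y_q),
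\end{equation}
where
\[
m_\tau(Y)=\sum_{c\notin\tau}\sum_{a\in\tau}\ell_a\delta_{ac}\sw(Y_c),\qquad
d_\tau=\ell\cdot\Sigma^0_\tau-\frac12\sum_{a\ne c\in\tau}\ell_a\delta_{ac}\operatorname{sgn}(v_a-v_c).
\]

\begin{lemma}\label{lem:pass}
Up to and including the next collision, every passage of $\tau$ has time $T_q+O(\ve)$ and impact parameter $\beta_q+o(1)$, for some $q$ with $\min_c\|Y_{q,c}\|\ge\ve^{3/4}$. Conversely, every $q$ with $|\beta_q|\le19/2$ gives such a passage, unless a collision occurs earlier.
\end{lemma}

\begin{proof}
By \eqref{angles}, the three labels are within $O(\ve)$ of one another exactly when $t=T_q+O(\ve)$ for some $q$ with $y_q=O(\ve)$. All other distances are then at least $c\,\ve^{2/3}$. Evaluate \eqref{angles} at $t=T_q-\ve^{3/4}$, bring the three positions to a common lift, and take the scalar product with $\ell/\ve$. Since $\ell\cdot\omega_\tau=O(\ve)$, the linear part gives $\ell_iy_q/\ve+o(1)$. For $a\in\tau$, the number $\sw(x_a(t)-x_c(t))$ equals $\sw(Y_{q,c})+o(1)$ if $c\notin\tau$, and $\frac12\operatorname{sgn}(v_a-v_c)+o(1)$ if $c\in\tau$. This gives \eqref{bq}.
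\end{proof}

The next lemma shows that every triple is sensitive to the last impact parameter.

\begin{lemma}\label{lem:nondeg}
For almost every $(z,b)$, the components of $v=V^*$ are rationally independent, and the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\tau\cap\sigma\ne\emptyset$, then $\lim_{\ve\to0}\partial_b\alpha\ne0$.
\item If $\tau\cap\sigma=\emptyset$, then $\alpha=\frac{v_i-v_j}{v_j-v_k}+\ve\Gamma(z,b)+O(\ve^2)$ in $C^1_{\rm loc}$, and $\partial_b\Gamma\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scat}(iii), the image of $\nu$ under $(z,b)\mapsto v$ is absolutely continuous. This gives the first claim. The vector $\partial_bv^*$ is orthogonal to $e$ and $v^*$, so it is a nonzero multiple of $\ell(v_\sigma)$. The gradient of $(v_i-v_j)/(v_j-v_k)$ is a nonzero multiple of $\ell(v_\tau)$.

For (a) we need $\sum_{a\in\tau\cap\sigma}\ell_a(v_\tau)\ell_a(v_\sigma)\ne0$ for almost every $v$. This is clear if $\tau\cap\sigma$ has one or three elements. If it has two, say $j$ and $k$, multiply the sum by $B(v_\tau)$. The result is an affine function of $v_i$ that does not vanish at $v_i=v_j$.

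For (b), the expansion follows from \eqref{omega}, and $\partial_b\Gamma$ is a nonzero multiple of
\[
\sum_{a\in\tau}\sum_{c\in\sigma}(B\ell_a)(v_\tau)\,(B\ell_c)(v_\sigma)\,g'(v_a-v_c).
\]
This function is analytic on each region where the order of the six velocities is fixed. The factor $B\ell_a$ is linear and does not involve $v_a$. So $\partial_{v_a}^2\partial_{v_c}^2$ maps the sum to $(B\ell_a)(B\ell_c)\,g^{(5)}(v_a-v_c)$. By Lemma \ref{lem:g}, this vanishes identically on no open set.
\end{proof}

\begin{remark}\label{rem:first}
The first flight fits the same scheme. Draw $z=(x,V)$ from \eqref{init}, draw $b$ uniformly from $[0,1]$, and start from the state $(x,V+\ve b\,(1,2,\dots,N))$. This changes the initial law by $o(1)$ in total variation. Take $\sigma=\emptyset$ and $d\nu=dz\,db$. Lemma \ref{lem:nondeg}(b) holds, since $\partial_b\Gamma$ is now a nonzero multiple of $\sum_{a\in\tau}a\,\ell_a$. We use this convention when $n=0$ below.
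\end{remark}

\section{Proof of Theorem \ref{thm:kac}}\label{sec:kac}
Fix $n\ge0$. A \emph{test weight} is a continuous function $F\ge0$ of $h_n$. We require its support to be a compact subset of the set where $0<s_k<\infty$ for $k\le n$, and where the initial positions and velocities are distinct. We may assume that $\sigma_n=\sigma$ is constant on the support.

\subsection{Moving the last impact parameter}\label{sec:move}
For a function $\Psi$ of $(z,b)$ and $\gamma>0$, define
\[
\Psi^\gamma(z,b)=\frac1{2\gamma}\int_{-\gamma}^\gamma\ \sup_{z'}\Psi(z',b+r)\,dr .
\]
The supremum is over those $z'$ whose positions are within $\sqrt\gamma\,\ve$, and whose velocities are within $\sqrt\gamma\,\ve^2$, of those of $z$.

\begin{proposition}\label{prop:move}
Let $F$ be a test weight, and let $\Psi_\ve$ be uniformly bounded Borel functions. Then
\[
\limsup_{\gamma\to0}\ \limsup_{\ve\to0}\ \E\big[F\,(\Psi_\ve-\Psi_\ve^\gamma)(z_n,b_n)\big]\le0 .
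\]
\end{proposition}

\begin{proof}
For $n=0$ it suffices to translate the variable $b$ of Remark \ref{rem:first}. Let $n\ge1$. We construct a nearly measure preserving map of the initial states that adds $r$ to $b_n$ and barely changes the rest of the history.

\smallskip
\textit{Step One: coordinates.} Take a reference trajectory with $h_n\in\operatorname{supp}F$. Freeze its triples $\sigma_k$, the integers $n_{ac}$ of \eqref{lines} at the end of each flight, and the integers that bring each colliding triple to a common lift. Regard
\[
\mathbf y=(x^0,V^0,b_1,\dots,b_{n-1})\in\R^{2N+n-1}
\]
as independent variables, and apply \eqref{lines} and the scattering map alternately. At the $k$-th collision, the incoming lines determine a place, a time and an impact parameter $\hat b_k(\mathbf y)$. We compute the outgoing lines from this place and time, but with $b_k$ instead of $\hat b_k$. Put
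\[
G_k=\hat b_k-b_k\quad(k<n),\qquad G_n=\hat b_n .
\]
True trajectories satisfy $G_1=\dots=G_{n-1}=0$. The function $\hat b_k$ does not depend on $b_k,\dots,b_{n-1}$. Hence
\begin{equation}\label{tri}
\mathbf y\longmapsto(x^0,V^0,G_1,\dots,G_{n-1})\quad\text{has Jacobian }\pm1 .
\end{equation}

\smallskip
\textit{Step Two: linearization.} Write the deviations from the reference trajectory as $\ve\eta$ for positions, $\ve^2\zeta$ for velocities, and $\ve^2u_k$ for $b_k$. Positions are compared at the reference collision times. In the variables $(\eta^0,\zeta^0,u)$, the map $G=(G_1,\dots,G_n)$ is within $o(1)$, in $C^1$ of the unit ball, of an affine map. The error is uniform over the reference trajectory. The linear part $\mathcal L$ is computed by the following rules.
\begin{itemize}
\item During the $k$-th flight, $\zeta$ is constant and $\eta$ increases by $s_k\zeta$. Indeed $n_{ac}=O(1/\ve)$, so the last term of \eqref{lines} contributes only $O(\ve)$ to $\eta$.
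\item At the $k$-th collision, let $v$ be the incoming velocities of $\sigma_k$, and decompose $\eta_{\sigma_k}=\xi_ke+\theta_kv+c_k\ell(v)$. Then $\mathcal L_k=c_k$. For $k<n$ the outgoing deviations are
\begin{equation}\label{jacobi}
\eta^*_{\sigma_k}=\xi_ke+\theta_kv^*,\qquad \zeta^*_{\sigma_k}=(\partial_vv^*)\,\zeta_{\sigma_k}+u_k\,\partial_bv^* .
\end{equation}
Indeed, the place of the collision moves by $\ve\xi_k$ and its time by $-\ve\theta_k$.
\end{itemize}

\smallskip
\textit{Step Three: $\mathcal L$ is onto $\R^n$.} Let $c_1,\dots,c_n$ be given. For arbitrary numbers $(\xi_k,\theta_k)_{k\le n}$, prescribe the incoming and outgoing values of $\eta_{\sigma_k}$ by the formulas above. Prescribe $\eta=0$ at time $s=0$ and one unit of time after the last collision. Interpolate each component of $\eta$ affinely between consecutive times at which it is prescribed, which is possible because all $s_k>0$. Let $\zeta$ be its slope.

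The action $\int|\zeta|^2ds$ is a nonnegative quadratic polynomial in $(\xi_k,\theta_k)_{k\le n}$, so it has a minimizer. At a minimizer, for each $k$,
\[
e\cdot\zeta^*_{\sigma_k}=e\cdot\zeta_{\sigma_k},\qquad v^*\cdot\zeta^*_{\sigma_k}=v\cdot\zeta_{\sigma_k}.
\]
By conservation of momentum and energy, $(\partial_vv^*)\zeta_{\sigma_k}$ satisfies the same two relations. So $\zeta^*_{\sigma_k}-(\partial_vv^*)\zeta_{\sigma_k}$ is orthogonal to $e$ and $v^*$. It is thus a multiple $u_k$ of the nonzero vector $\partial_bv^*$. Hence \eqref{jacobi} holds, and $(c_1,\dots,c_n)$ is in the range of $\mathcal L$.

\smallskip
\textit{Step Four: the map.} The matrix $\mathcal L$ depends continuously on $h_n$. By a partition of unity, we may assume that one fixed $n\times n$ minor of $\mathcal L$ is bounded away from zero on $\operatorname{supp}F$. Let $\mathbf y''$ be the $2N-1$ coordinates not used in this minor. For $|r|\le\gamma$ with $\gamma$ small, the inverse function theorem gives a locally unique point at which $\mathbf y''$ and $G_1,\dots,G_{n-1}$ are unchanged and $G_n$ has increased by $r$. Its rescaled distance from the reference point is $O(\gamma)$. Let $\Theta_r(x^0,V^0)$ be its initial state.

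By \eqref{tri}, on $\{G_1=\dots=G_{n-1}=0\}$ we have $dx^0dV^0=|J|^{-1}d\mathbf y''dG_n$, where $J$ is the chosen minor of $\partial G/\partial\mathbf y$. By Step Two, $J$ changes by a factor $1+o(1)$ between the two points. So $\Theta_r$ has Jacobian $1+o(1)$.

\smallskip
\textit{Step Five: no new collisions.} Let $\Omega$ be the set of initial states such that $h_n\in\operatorname{supp}F$, the trajectory avoids $\Delta_\ve$, and no passage up to time $t_n$ has $(V_\tau,b)$ within $\sqrt\gamma$ of $\partial\cC$. The set $\partial\cC$ is closed and null. By Proposition \ref{prop:hist}(b), the probability that $h_n\in\operatorname{supp}F$ but $\Omega$ fails tends to $0$ as $\ve\to0$ and then $\gamma\to0$.

Start the true flow from the image under $\Theta_r$ of a point of $\Omega$. As long as it has no unplanned triple contact, \eqref{angles} keeps it within $O(\ve)$ of the reference trajectory. When three labels come within $O(\ve)$ of one another, all other distances are at least $c\,\ve^{2/3}$. So the integers $n_{ac}$ just before that moment agree for the two trajectories, and by \eqref{lines} the impact parameters differ by $O(\gamma)$. By the definition of $\Omega$, the planned collisions occur and no others do.

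The new trajectory therefore has the frozen integers. This also shows that $\Theta_r$ is injective on $\Omega$, since the same construction with $-r$ inverts it. Its last impact parameter is $b_n+r$. Its $z_n$ has moved by $O(\gamma\ve)$ in position and $O(\gamma\ve^2)$ in velocity, and the rest of $h_n$ has moved by $o(1)$.

\smallskip
\textit{Conclusion.} The weight $F$ and the initial density are continuous. Hence the image of $\one_\Omega F\,d\PP$ under $\Theta_r$ is bounded by $F\,d\PP$ plus a measure of small mass, and its mass is close to that of $F\,d\PP$. So the two measures are close in total variation, uniformly in $|r|\le\gamma$, as $\ve\to0$ and then $\gamma\to0$. Integrate $\Psi_\ve(z_n,b_n)$ against them and average over $r$.
\end{proof}

\subsection{Averaging over the impact parameter}\label{sec:aver}
The lemmas of this subsection concern the explicit quantities \eqref{bq}, as functions of $(z,b)$. We use the following form of Weyl's theorem, which follows by summing geometric series. Suppose that $\varpi_\ve\to\varpi\in\R^m$ and that $1,\varpi_1,\dots,\varpi_m$ are rationally independent. Then, for any $a_\ve\in\T^m$,
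\begin{equation}\label{weyl}
\ve\sum_{q\ge1}\delta_{(\ve q,\ a_\ve+q\varpi_\ve)}\longrightarrow\text{Lebesgue measure on }[0,\infty)\times\T^m .
\end{equation}

Call a triple $\tau$ \emph{fresh} if $\tau\cap\sigma=\emptyset$. For such a triple, define the point measure
\[
\Pi_\tau=\sum_q\delta_{(S_q,\beta_q,Y_q)}\qquad\text{on }[0,\infty)\times\R\times\T^{N-3}.
\]
Below, $\psi$ is a continuous function with compact support on this space, and $O\times J$ is a box of values of $(z,b)$ that is relatively compact in $\cZ$. Only indices with $q\le C/\ve$ and $|y_q|\le C\ve$ contribute to $\Pi_\tau(\psi)$. We call such indices \emph{close}.

\begin{lemma}\label{lem:count}
Let $\tau$ be fresh. The number of close indices is bounded in $L^2(O\times J)$. Let $P_\theta(z,b,b')$ count the pairs with $|q-q'|\le\theta/\ve$ such that $q$ is close for $(z,b)$ and $q'$ is close for $(z,b')$. Then
\[
\limsup_{\ve\to0}\int_{O\times J\times J}P_\theta\le C\theta .
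\]
\end{lemma}

\begin{proof}
Primes refer to $b'$. Integrating the conditions on $(q,q')$ in $x_i$ gives at most $C\ve$ times the indicator of
\begin{equation}\label{pair}
\big\|(q-q')\alpha+(\alpha-\alpha')(q'-x_j+x_k)\big\|\le C\ve .
\end{equation}
The $v_i$-derivative of the expression inside is $(q-q')\partial_{v_i}\alpha+O(1)$. If $|q-q'|$ exceeds a constant $q_0$, this derivative is comparable to $q-q'$, and \eqref{pair} holds on a set of $v_i$ of measure $O(\ve)$. These pairs contribute $O(\theta)$ to the integral of $P_\theta$, and $O(1)$ to the second moment.

There are $O(1/\ve)$ pairs with $|q-q'|\le q_0$, so they contribute $O(1)$. Taking $b'=b$ gives the first claim. By Lemma \ref{lem:nondeg}(b), $\Gamma(z,b)\ne\Gamma(z,b')$ for almost every $(z,b,b')$. For such a point $|\alpha-\alpha'|$ is comparable to $\ve$, so \eqref{pair} holds for a bounded number of these pairs. Their contribution tends to $0$ by dominated convergence.
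\end{proof}

\begin{lemma}\label{lem:stab}
Let $\tau$ be fresh. Perturb $z$ so that the position and velocity of each label in $\tau$ change by at most $\kappa\ve$ and $\kappa\ve^2$, and those of the other labels by at most $\kappa$ and $\kappa\ve$. The largest resulting change in $\Pi_\tau(\psi)$ tends to $0$ in $L^1(O\times J)$ as $\ve\to0$ and then $\kappa\to0$. Changing the distinguished label of $\tau$ alters $\Pi_\tau(\psi)$ by $o(1)$ in $L^1(O\times J)$.
\end{lemma}

\begin{proof}
By \eqref{omega}, $\omega_\tau$ changes by $O(\kappa\ve^2)$ and the rest of $\omega$ by $O(\kappa\ve)$. So for close indices $(S_q,\beta_q,Y_q)$ changes by $O(\kappa)$, unless $\|Y_{q,c}\|\le C\kappa$ for some $c$. The number of close indices with this last property has integral $O(\kappa)$. To see this, integrate first in $x_i$ and then in $x_c$, or in $X$ if $c\in\sigma$. A change of distinguished label moves $T_q$ by $O(\ve)$, and the same argument applies with $\kappa=O(\ve)$.
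\end{proof}

The next lemma is the form that molecular chaos takes in our setting.

\begin{lemma}\label{lem:chaos}
Let $\tau$ be fresh and $i\in\tau$. Let $W$ be a bounded Lipschitz function of finitely many variables $\Pi_{\tau'}(\psi')$, with $\tau'$ fresh and $i\notin\tau'$. Set $U=\Pi_\tau(\psi)-B(v_\tau)\int\psi$. Then
\[
\lim_{\ve\to0}\int_O\Big|\int_JW(z,b)\,U(z,b)\,db\Big|\,dz=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stab}, we may take $i$ as the distinguished label. Let $\chi$ be a smooth probability density supported in $[-\kappa,\kappa]^2$. Let $z_{\eta\zeta}$ be obtained from $z$ by adding $\eta$ to $x_i$ and $\ve\zeta$ to $v_i$. After enlarging $O$ slightly, we may replace $z$ by $z_{\eta\zeta}$ in the integrand and average against $\chi$.

By Lemma \ref{lem:stab}, $W(z_{\eta\zeta},b)-W(z,b)$ is small in $L^2$ when $\kappa$ is small. By Lemma \ref{lem:count}, $U$ is bounded in $L^2$. So we may keep $W$ at the unmoved point. By the Cauchy--Schwarz inequality in $(\eta,\zeta)$, it then suffices to prove, for fixed $\kappa$, that
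\begin{equation}\label{cov}
\int\chi(\eta,\zeta)\,U(z_{\eta\zeta},b)\,U(z_{\eta\zeta},b')\,d\eta\,d\zeta\longrightarrow0\quad\text{in }L^1(O\times J\times J).
\end{equation}

The move changes $S_q$ and $Y_q$ by $O(\ve)$. Where it is bounded, the new value of $\beta_q$ is
\[
\ell_i\,[y_q+\eta+S_q\zeta]/\ve+e_q(\eta,\zeta),
\]
with $e_q$ uniformly bounded. The functions $e_q$ are also uniformly Lipschitz, except for those $q$ with $\|Y_{q,c}\|\le C\ve$ for some $c$.

Let $p_s$ be the density on $\T$ of $\eta+s\zeta$ under $\chi$. For $s\ne s'$, let $p_{s,s'}$ be the density on $\T^2$ of $(\eta+s\zeta,\eta+s'\zeta)$. These are continuous in all their arguments. Let $\bar\psi(s,Y)=\int\psi(s,\beta,Y)\,d\beta$, and fix $\theta>0$. Changing variables, we find that the $\chi$-average of the $q$-th term of $\Pi_\tau(\psi)$ is
\[
\frac{\ve}{|\ell_i|}\Big(\bar\psi(S_q,Y_q)\,p_{S_q}(-y_q)+o(1)\Big).
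\]
If $|S_q-S'_{q'}|\ge\theta$, the product of the $q$-th term for $b$ and the $q'$-th term for $b'$ is supported on boundedly many sets of diameter $O(\ve)$. Its $\chi$-average is therefore
\[
\frac{\ve^2}{\ell_i^2}\Big(\bar\psi(S_q,Y_q)\,\bar\psi(S'_{q'},Y'_{q'})\,p_{S_q,S'_{q'}}(-y_q,-y'_{q'})+o(1)\Big).
\]
For the exceptional indices we still have the bounds $O(\ve)$ and $O(\ve^2)$.

By Lemma \ref{lem:nondeg} and \eqref{weyl}, for almost every $(z,b)$,
\[
\ve\sum_q\delta_{(S_q,y_q,Y_q)}\longrightarrow(v_j-v_k)\,ds\,dy\,dY .
\]
In particular there are only $o(1/\ve)$ exceptional indices. Now sum over $q$, and use \eqref{rate} and the fact that $p_s$ and $p_{s,s'}$ have integral $1$. The $\chi$-average of $\Pi_\tau(\psi)$ converges boundedly to $B(v_\tau)\int\psi$. The sum over the pairs with $|S_q-S'_{q'}|\ge\theta$ converges boundedly to $(B(v_\tau)\int\psi)^2+O(\theta)$. By Lemma \ref{lem:count}, the remaining pairs contribute at most $C\theta+o(1)$ in $L^1$. Letting $\theta\to0$ proves \eqref{cov}.
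\end{proof}

Two error terms remain: triples that are not fresh, and repeated passages of one triple.

\begin{lemma}\label{lem:old}
Let $\tau\cap\sigma\ne\emptyset$ and $S>0$. Let $\Psi$ count the $q$ with $S_q\le S$, $|\beta_q|\le10$ and $\min_c\|Y_{q,c}\|\ge\ve^{3/4}$. Then, for almost every $(z,b)$,
\[
\limsup_{\gamma\to0}\ \limsup_{\ve\to0}\ \Psi^\gamma(z,b)\le25\,S\,B(v_\tau).
\]
\end{lemma}

\begin{proof}
For small $\gamma$, the supremum over $z'$ is bounded by the count at $z$ with the thresholds $S+o(1)$, $11$ and $\ve^{3/4}/2$. As the impact parameter runs over $[b-\gamma,b+\gamma]$, the point $y_q\in\T$ moves with velocity $(q-x_j+x_k)\partial_b\alpha+O(\ve)$. By Lemma \ref{lem:nondeg}(a), this velocity is nonzero, and it is constant up to a factor that tends to $1$ with $\gamma$. So each fixed $q$ contributes $o(1)$, and for large $q$ the point makes many turns.

In each turn, consider the part where $y_q=O(\ve)$. There the impact parameter varies by $O(\ve/q)$, and so $Y_q$ varies by $O(\ve)$. If $q$ is counted somewhere in this part, then $d_\tau-m_\tau(Y_q)$ varies by $o(1)$ in it. Thus $|\beta_q|\le11$ on a fraction at most $23\ve/|\ell_i|$ of the turn. There are $(1+o(1))S(v_j-v_k)/\ve$ indices, and \eqref{rate} gives the claim.
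\end{proof}

\begin{lemma}\label{lem:double}
Let $\tau$ be fresh, $S>0$ and $R\ge1$. Let $n_\tau$ count the $q$ with $S_q\le S$ and $|\beta_q+m_\tau(Y_q)|\le R$. For each $\kappa>0$ we have $(n_\tau-1)_+\le\Psi_1+\Psi_2$, where $\int_{O\times J}\Psi_1\le C\kappa$ and, for almost every $(z,b)$,
\[
\limsup_{\gamma\to0}\ \limsup_{\ve\to0}\ \Psi_2^\gamma(z,b)\le C_1\big(S\,R\,B(v_\tau)\big)^2 .
\]
Here $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider the integers $m\ge1$ that are differences of two counted indices. There are at least $n_\tau-1$ of them. Let $\Psi_1$ count those with $m<\kappa/\ve$, and let $\Psi_2$ count the others. Each such $m$ satisfies $\|m\alpha\|\le C\ve$. Integration in $v_i$ gives the bound on $\Psi_1$.

Fix $(z,b)$ with $\partial_b\Gamma\ne0$. Choose lifts so that $a_1=x_j-x_k\in(0,1)$, and set
\[
a_2=x_i-x_j+\frac{\ve d_\tau(z,b)}{\ell_i},\qquad \rho=\frac{2R}{|\ell_i|},\qquad Q=\frac{2S(v_j-v_k)}{\ve},\qquad A=Q\rho\ve=4SRB(v_\tau).
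\]
Write $\alpha_r=\alpha(z,b+r)$. For small $\gamma$, an index counted at some $(z',b+r)$ satisfies $0<q-a_1\le Q$ and $\|a_2+\alpha_r(q-a_1)\|\le\rho\ve$. If $q$ and $q+m$ both do, then $|m\alpha_r-l|\le2\rho\ve$ for some $l\in\Z$. The identity
\[
ma_2+l(q-a_1)=m\big(a_2+\alpha_r(q-a_1)\big)-(q-a_1)(m\alpha_r-l)
\]
then gives $\|ma_2-la_1\|\le3A$.

For small $\gamma$ there is $\Gamma_0>0$ such that $\Gamma_0\ve\le|\partial_r\alpha_r|\le2\Gamma_0\ve$ on $[-\gamma,\gamma]$. For $\kappa/\ve\le m\le Q$ it follows that $|m\alpha_0-l|\le3m\ve\Gamma_0\gamma$. This is less than $\min(A,\frac12)$ if $\gamma$ is small. So $l$ is determined by $m$, and
\[
\|m\alpha_0\|\le3m\ve\Gamma_0\gamma,\qquad\|m(a_2-\alpha_0a_1)\|\le4A .
\]
For each such $m$, the set of admissible $r$ has length at most $4\rho/(m\Gamma_0)$.

For almost every $z$, the number $1$ and the limits of $\alpha_0$ and $a_2-\alpha_0a_1$ are rationally independent. By \eqref{weyl}, with $u=m\ve$,
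\[
\limsup_{\ve\to0}\Psi_2^\gamma\le\frac1{2\gamma}\int_\kappa^{Q\ve}\frac{4\rho}{u\Gamma_0}\cdot6u\Gamma_0\gamma\cdot8A\,du\le96A^2. \qedhere
\]
\end{proof}

\subsection{Conclusion}\label{sec:concl}
Let $\PP$ be a limit law. We argue by induction on $n$, assuming that $s_1,\dots,s_n>0$ almost surely. Test weights then determine conditional expectations given $h_n$ on $\{s_1,\dots,s_n<\infty\}$. By Proposition \ref{prop:hist}(b), the law of $(z_n,b_n)$ under $F\,d\PP$ is bounded by a multiple of $\nu$, uniformly in $\ve$. So all the integral estimates of Section \ref{sec:aver} apply to it.

Along a further subsequence, the history and the measures $\Pi_\tau$ associated with $(z_n,b_n)$ converge jointly in law. We keep the same notation for the limits, and write $v=V^n$. A \emph{hit} of a fresh triple $\tau$ is a point $(s,\beta,Y)$ of $\Pi_\tau$ with $(v_\tau,\beta)\in\cC$. Since $\cC$ is open, Lemma \ref{lem:pass} gives the first of four properties.

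\begin{enumerate}[label=(P\arabic*)]
\item Every hit has $s\ge s_{n+1}$. If $s_{n+1}<\infty$ and $\sigma_{n+1}$ is fresh, then $(s_{n+1},b_{n+1})$ comes from a hit of $\sigma_{n+1}$.
\item Let $\tau$ be fresh and $i\in\tau$. Given $h_n$ and all $\Pi_{\tau'}$ with $i\notin\tau'$, the process $\Pi_\tau$ has intensity $B(v_\tau)\,ds\,d\beta\,dY$.
\item If $\tau$ is not fresh, then $\PP(\sigma_{n+1}=\tau,\ s_{n+1}\le S\mid h_n)\le25\,SB(v_\tau)$ for all $S>0$.
\item Let $\tau$ be fresh, and let $H_\tau$ be its number of hits with $s\le s_*$. For large $N$, with absolute constants,
\[
\E\big[(H_\tau-1)_+\mid h_n\big]\le C\big(s_*N^{2/3}B(v_\tau)\big)^2+Cs_*B(v_\tau)\,e^{-cN^{1/3}} .
\]
\end{enumerate}

To prove (P2), apply Proposition \ref{prop:move} to $\pm WU$, with $U$ truncated at a large level. Lemma \ref{lem:stab} removes the supremum over $z'$, and Lemma \ref{lem:count} removes the truncation. Lemma \ref{lem:chaos} shows that the average over $r$ tends to $0$ in $L^1_{\rm loc}(\nu)$. Hence $\E[FWU]\to0$. The $L^2$ bound lets us pass to the limit, and a monotone class argument gives (P2).

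Property (P3) follows from Lemmas \ref{lem:pass} and \ref{lem:old}, on applying Proposition \ref{prop:move} to $\min(\Psi,1)$. Properties (P1)--(P3) show that $s_{n+1}>0$ almost surely, which continues the induction.

For (P4), note that under $dY$ the function $m_\tau(Y)$ is a sum of fewer than $N$ independent centered terms, each bounded by $1$. By (P2) and Hoeffding's inequality \cite{Ho}, the hits with $|m_\tau(Y)|\ge N^{2/3}$ are accounted for by the second term. The other hits are limits of points counted in Lemma \ref{lem:double} with $S=2s_*$ and $R=2N^{2/3}$. Apply Proposition \ref{prop:move} to truncations of $\Psi_2$, let $\kappa\to0$, and remove the truncation by monotone convergence. This gives the first term.

\smallskip
Now condition on $h_n$, with $v\in\cG_N$ and $N$ large. From here on, constants depend only on $E$. We have $\lambda\le18B$ and $B(v_\tau)^2\le3|v_\tau|^2$, so
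\begin{equation}\label{sums}
\max_i\sum_{\tau\ni i}B(v_\tau)\le CN^{5/2},\qquad\sum_\tau B(v_\tau)^2\le CN^3 .
\end{equation}
Write $\lambda_\tau=\lambda(v_\tau)$, and let $\Lambda'$ be the sum of $\lambda_\tau$ over the fresh triples. With $\eta_N=CN^{-1/2}\log^3N$, it follows that
\[
s_*\sum_{\tau\ni i}\lambda_\tau\le\eta_N,\qquad \Lambda'\ge(1-\eta_N)\Lambda(v),\qquad
e_N:=2\sum_\tau\E(H_\tau-1)_+\le C\,\frac{\log^6N}{N^{5/3}} .
\]

Let $s\le s_*$. For a set $A$ of labels, let $Z_A(s)$ be the probability that no fresh triple disjoint from $A$ has a hit in $[0,s]$, and let $Z=Z_\emptyset$. By (P2) and a union bound over the triples containing $i$, we have $Z_{A\cup\{i\}}-Z_A\le\eta_NZ_{A\cup\{i\}}$. Therefore
\begin{equation}\label{lll}
Z\le Z_A\le(1-\eta_N)^{-|A|}Z .
\end{equation}

Let $\pi_\tau(ds,d\beta)$ be the intensity of those hits of $\tau$ for which no other fresh triple has a hit in $[0,s]$. Put $d\mu_\tau=B(v_\tau)\one_\cC(v_\tau,\beta)\,ds\,d\beta$. We claim that
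\[
\Big(Z_\tau-\sum_{\tau'\ne\tau,\ \tau'\cap\tau\ne\emptyset}s\lambda_{\tau'}Z_{\tau\cup\tau'}\Big)\mu_\tau\ \le\ \pi_\tau\ \le\ Z_\tau\,\mu_\tau .
\]
The upper bound is (P2). For the lower bound, we subtract for each $\tau'$ the event that $\tau'$ has a hit in $[0,s]$ and no triple disjoint from $\tau\cup\tau'$ has one. By (P2) for $\tau'$, this event has probability at most $s\lambda_{\tau'}Z_{\tau\cup\tau'}$. It involves no triple containing a given label $i\in\tau\setminus\tau'$, so (P2) for $\tau$ applies to it. This proves the claim. With \eqref{lll} we obtain
\[
(1-C\eta_N)\,Z\mu_\tau\le\pi_\tau\le(1+C\eta_N)\,Z\mu_\tau .
\]

A hit counted by $\pi_\tau$ is the unique earliest hit, unless $H_\tau\ge2$. The exceptions have total expected number at most $e_N$. Hence, on $[0,s_*]$,
\[
(1-C\eta_N)\Lambda'Z\,ds-\varrho(ds)\ \le\ -dZ\ \le\ (1+C\eta_N)\Lambda'Z\,ds ,
\]
where $\varrho\ge0$ has mass at most $e_N$. Integrating,
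\[
e^{-(1+C\eta_N)\Lambda's}\le Z(s)\le e^{-(1-C\eta_N)\Lambda's}+e_N .
\]
Since $\Lambda(v)s_*\ge\log^2N$, the upper bound and (P1) give \eqref{tail}.

By (P3) and \eqref{sums}, the probability that $s_{n+1}\le s_*$ and $\sigma_{n+1}$ is not fresh is at most $C\eta_N$. Outside this event, a unique earliest hit in $[0,s_*]$ is the next collision, by (P1). So, after adding a measure of mass at most $C\eta_N$, the law of $(s_{n+1},\sigma_{n+1},b_{n+1})$ dominates
\[
(1-C\eta_N)\,e^{-(1+C\eta_N)\Lambda(v)s}\,\one_{s\le s_*}\,\one_{\tau\text{ fresh}}\ \mu_\tau(ds,d\beta).
\]
This measure is also dominated by $\mathsf K_v$, and its mass is at least $1-C\eta_N$. This proves \eqref{tv}.\qed

\section{Proof of Theorem \ref{thm:chaos}}\label{sec:chaos}
Fix $T>0$ and $E>\int v^2f_0$. For each $N$, let $\PP_N$ be an arbitrary limit law. Let $\bar n=\lceil AN\rceil$, with $A$ chosen below. The kinetic time of the $n$-th collision is $\theta_n=N^2(s_1+\dots+s_n)$. Let $\mu^n$ be the empirical measure of $V^n$, and set $\mu_t=\mu^n$ for $\theta_n\le t<\theta_{n+1}$.

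\smallskip
\textit{Step One: the velocities stay in $\cG_N$.} The quantity $|V^n|^2$ does not depend on $n$, and it is at most $EN$ with probability tending to $1$. By \eqref{sums}, one collision then changes $\Lambda$ by $O(N^{5/2})$. To leave $\cG_N$, the system must therefore start in, or have a collision from, the set $\mathcal N=\{\Lambda<2N^3/\log N\}$.

Let $k=\lfloor N/3\rfloor$ and $u=13/\log N$. The ratio $\Lambda/\binom N3$ is the average, over all relabelings, of the mean of $\lambda$ over $k$ disjoint triples. By the inequalities of Markov and Jensen, as in \cite{Ho},
\[
M^{\otimes N}(\mathcal N)\le\Big(\int_{\R^3}\exp\big(1-\lambda(v)/u\big)\,M^{\otimes3}(v)\,dv\Big)^k .
\]
Since $\lambda>0$ almost everywhere, this decays faster than any exponential in $N$. By Proposition \ref{prop:hist}(b), the probability of starting in $\mathcal N$, or of a collision from $\mathcal N$ with $s_1+\dots+s_n<1$, is at most $CN^3C_0^NM^{\otimes N}(\mathcal N)$. This tends to $0$. Also $\bar ns_*\to0$ and $\bar nN^{-3/2}\to0$. By \eqref{tail}, with probability tending to $1$,
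\begin{equation}\label{good}
V^n\in\cG_N\quad\text{and}\quad s_{n+1}\le s_*\qquad\text{for all }n<\bar n .
\end{equation}

\smallskip
\textit{Step Two: the approximate equation.} Let $\vp\in C_b(\R)$, and set $\cK\vp=0$ where two velocities coincide. Put
\[
a_n=\frac16\big\langle(\mu^n)^{\otimes3},\cK\vp\big\rangle=\frac1{N^3}\sum_\tau\cK\vp(V^n_\tau),\qquad
\Xi_n=\langle\mu^{n+1}-\mu^n,\vp\rangle-N^2\min(s_{n+1},s_*)\,a_n ,
\]
with $\mu^{n+1}=\mu^n$ if $s_{n+1}=\infty$. We stop the sequence when \eqref{good} first fails. On $\cG_N$ we have $|a_n|\le C$ and $|\Xi_n|\le CN^{-1}\log^3N$.

Under $\mathsf K_{V^n}$, the two terms of $\Xi_n$ have means $N^2a_n/\Lambda$ and $N^2a_n(1-e^{-\Lambda s_*})/\Lambda$. By \eqref{tv},
\[
\big|\E[\Xi_n\mid h_n]\big|\le CN^{-3/2}\log^6N .
\]
Doob's inequality now shows that $\max_{m\le\bar n}|\sum_{n<m}\Xi_n|\to0$ in probability. Since $\Lambda\le CN^3$, the conditional mean of $N^2\min(s_{n+1},s_*)$ is at least $c/N$. So the same argument shows that $\theta_{\bar n}>T+1$ with probability tending to $1$, if $A$ is large. As $N^2s_*\to0$, we conclude that
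\begin{equation}\label{approx}
\sup_{t\le T}\Big|\langle\mu_t-\mu_0,\vp\rangle-\frac16\int_0^t\langle\mu_{t'}^{\otimes3},\cK\vp\rangle\,dt'\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

\smallskip
\textit{Step Three: the limit $N\to\infty$.} By \eqref{approx} and the energy bound, the laws of $(\mu_t)_{t\le T}$ are tight, and their limit points are carried by weakly continuous paths. Along these paths $\mu_0=f(0)$, and the energy is at most $\int v^2f(0)$.

At a fixed time, the probability that some particles interact tends to $0$ with $\ve$. The times $\theta_n$ have no finite atoms, by Proposition \ref{prop:hist}(b). So \eqref{liou} passes to the limit: on $\{\theta_{\bar n}>T\}$, the velocities at kinetic time $t\le T$ have density at most $2C_0^NM^{\otimes N}$. By the upper bound in Sanov's theorem, the limit of $\mu_t$ has relative entropy at most $\log C_0$ with respect to $M$, almost surely. By lower semicontinuity this holds for all $t$ at once. In particular, each limit $\mu_t$ has a density.

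By Lemma \ref{lem:scat}, $\cK\vp$ is continuous almost everywhere and grows at most linearly. We may therefore pass to the limit in \eqref{approx}. Every limit path is a solution of \eqref{BE} on $[0,T]$. This proves the existence part of Proposition \ref{prop:wp}. By the uniqueness proved in Section \ref{sec:wp}, $\mu_t\to f(t)$ in probability, uniformly on $[0,T]$.

\smallskip
\textit{Step Four: return to the Newtonian gas.} Consider the histories for which $\theta_{\bar n}>T$, all gaps $\theta_{n+1}-\theta_n$ with $n<\bar n$ are less than $2N^2s_*$, and $|\langle\mu^n-f(\theta_n),\vp\rangle|<\eta/2$ whenever $\theta_n\le T$. They form an open set, whose $\PP_N$-probability tends to $1$. The limit laws $\PP_N$ were arbitrary. So the lower limit, as $\ve\to0$, of the probability of this set for the Newtonian gas also tends to $1$ as $N\to\infty$.

Outside $\Delta_\ve$, at most four particles interact at any time. The true empirical average of $\vp$ thus differs from $\langle\mu_t,\vp\rangle$ by $O(1/N)$. Since $t\mapsto\langle f(t),\vp\rangle$ is Lipschitz, the theorem follows.\qed

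\section{Well-posedness}\label{sec:wp}
It remains to prove conservation of energy and uniqueness on $[0,T]$. We adapt the classical arguments for hard spheres \cite{Lu,MW}. Let $f$ be a solution. Write $y_1\ge y_2\ge y_3$ for the squares of three incoming velocities, and $\bar y$ for their sum. Then $\lambda(v)\le54\sqrt{y_1}$.

\smallskip
\textit{Energy.} Take $\vp(v)=\min(v^2,R)$. By subadditivity, the change of $\sum\vp$ in a collision is at least $-(y_2+y_3)\one_{\bar y>R}$. The function $\sqrt{y_1}(y_2+y_3)$ is integrable against $f^{\otimes3}\,dt$. Letting $R\to\infty$ gives $\int v^2f(t)\ge\int v^2f(0)$. So the energy is conserved.

\smallskip
\textit{Fourth moment.} For $R\ge1$, let $\phi_R(y)=y^2-(y-R)_+^2$. This is $2Ry$ plus a bounded function, so $\phi_R(v^2)$ is now an admissible test function. Since $\phi_R$ is convex and $\phi_R(0)=0$, the change of $\sum\phi_R$ in a collision is at most
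\[
\phi_R(\bar y)-\phi_R(y_1)\le6\min(y_1,R)\,(y_2+y_3).
\]
Also $\sqrt y\,\min(y,R)\le1+\phi_R(y)$. Gr\"onwall's lemma bounds $\int\phi_R(v^2)f(t)$ uniformly in $R$. Hence $\int v^4f(t)$ is bounded on $[0,T]$.

\smallskip
\textit{Uniqueness.} By Lemma \ref{lem:scat}(iii), $Q_3(f,f,f)$ is a function, and by the moment bound the equation holds in $L^1((1+v^2)\,dv)$. Let $\tilde f$ be another solution with the same datum. Put $u=f-\tilde f$ and $\vp=(1+v^2)\operatorname{sgn}u$. By \eqref{weak},
\[
\frac d{dt}\int(1+v^2)|u|=\frac16\big\langle f^{\otimes3}-\tilde f^{\otimes3},\cK\vp\big\rangle .
\]
The difference of the products is a sum of three terms. Each has one factor $u(v_a)$ and two factors equal to $f$ or $\tilde f$. By conservation of energy in a collision,
\[
u(v_a)\sum_{c=1}^3\big(\vp(v_c^*)-\vp(v_c)\big)\le2|u(v_a)|\sum_{c\ne a}(1+v_c^2).
\]
Since $\lambda$ grows at most linearly and the third moments are bounded, the derivative is at most $C\int(1+v^2)|u|$. Hence $u=0$. This completes the proof of Proposition \ref{prop:wp}.\qed

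\appendix
\section{Three-body Scattering}\label{app}
Here we assume only \textbf{(H1)}. Let $\cR$ be the set of $(v,b)$ whose orbit has the following properties: the outgoing velocities are distinct, every crossing of a pair distance through $1$ is transversal, and no two crossings are simultaneous. We set $v^*=v$ outside $\cR$.

\begin{lemma}\label{lem:scat}
The following statements hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The set $\cC$ is open. For every $v$ with distinct components, $\emptyset\ne\cC_v\subset[-9,9]$.
\item The set $\cR$ is open, has full measure, and does not meet $\partial\cC$. The functions $x^*$ and $v^*$ are $C^1$ on $\cR$.
\item The map $v\mapsto v^*$ preserves momentum and energy. The image of $B(v)\one_\cC\,dv\,db$ under $(v,b)\mapsto(v,v^*)$ is symmetric in its two arguments.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Openness follows from the continuity of the flow. Choose the incoming lines so that the two gaps reach $1$ at the same time. Both are then less than $1$ immediately afterwards, so $\cC_v\ne\emptyset$.

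Before the first triple contact, each pair of labels collides at most once, since afterwards the faster label is on the right. A completed binary collision shifts a line by at most $1$. During a binary collision a particle stays within $2$ of its line, because $I\le2$. So at the first triple contact all three incoming lines are within $4$ of the middle particle. Hence $|b|\le4\sqrt3<9$.

(ii) The Liouville measure of the incoming states is $B(v)\,dX\,dt_0\,db\,dv$. Null sets of orbits therefore correspond to null sets of $(v,b)$. Tangential and simultaneous crossings occur on submanifolds of codimension two in phase space. The flow is $C^1$, so the orbits through them form a null set.

The velocities of the two extreme particles are monotone, so all three velocities have limits. The second derivative of $\frac12\sum(x_a-\bar x)^2$ is $\sum(\dot x_a-\bar v)^2+\sum r|\Phi'(r)|$, where bars denote means. By conservation of energy, it is bounded below by a positive constant. Hence the limiting velocities are not all equal, and one particle eventually leaves the other two. The remaining pair either separates with distinct velocities or stays at relative rest. The latter happens only for a null set of orbits.

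So $\cR$ has full measure. On $\cR$ the interaction takes a finite time, and the sequence of crossings is locally constant. The other claims of (ii) follow.

(iii) The conservation laws are clear. The symmetry $(x,t)\mapsto(-x,-t)$ maps orbits to orbits, keeps velocities, and exchanges incoming and outgoing lines. It preserves the Liouville measure and the existence of a triple contact. Modulo translations in space and time, it is thus an involution of $\cC$ that preserves $B\,dv\,db$ and exchanges $v$ and $v^*$.
\end{proof}

\end{document}
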